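\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\me}{\mathfrak{e}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\bOT}{\overline{\mathrm{OT}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
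\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\git}{/\!/}
\newcommand{\tX}{\tilde X}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Hochschild and Poisson traces on\\ nonabelian symplectic quotients}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Let a reductive group $G$ act on a vector space in which each summand occurs with multiplicity at least twice its dimension. We identify the degree zero Hochschild homology of the ring of invariant differential operators with an explicit ring of class functions on $G$. For connected $G$, we deduce that the space of traces on a nonresonant quantum Hamiltonian reduction has one dimension for each connected component of the set of elements of a maximal compact subgroup that fix no nonzero vector. No symplectic resolution is required.

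For quiver varieties with sufficiently many parallel arrows, we show that the space of traces has the dimension of the top cohomology of the resolution at every parameter, as predicted by Etingof and Schedler, and we compute its filtration. We also determine exactly which of these varieties satisfy their conjecture on Poisson traces.
\end{quote}
}

\section{Introduction}
Suppose that an affine Poisson variety $X$ has a symplectic resolution $\rho:\tX\to X$. Etingof and Schedler \cite[1.3.1]{ES11} conjectured that $\HP_0(X):=\C[X]/\{\C[X],\C[X]\}$ has the dimension of $H^{\dim X}(\tX;\C)$ and, more strongly, that their D-module $M(X)$ is isomorphic to $\rho_*\Omega_{\tX}$. They also conjectured that $\HP_0(X)\cong\gr\HH_0(A)$ for every quantization $A$, where $\HH_0(A):=A/[A,A]$ \cite[1.3.3]{ES11}. Together these predict
\begin{equation}\label{prediction}
\dim\HH_0(A)=\dim H^{\dim X}(\tX;\C),
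\end{equation}
which bounds the number of finite-dimensional simple $A$-modules. The conjectures are known for Slodowy slices and for symmetric powers of Kleinian singularities (see \cite{ES18}), and for hypertoric varieties by work of Proudfoot \cite{Pr} and of Proudfoot and Schedler \cite{PS}. The survey \cite{ES18} singles out quiver varieties as the main open case.

A hypertoric variety is the Hamiltonian reduction of a vector space by a torus. Here we replace the torus with an arbitrary reductive group $G$, acting on $\bN=\bigoplus_eN_e^{\oplus m_e}$. We work in the {\bf stable range} $m_e\geq2\dim N_e$. We first prove that $\HH_0$ of the ring of invariant differential operators on $\bN$ is the ring of class functions on $G$ that are polynomial in the entries of $(1-g)^{-1}$ (Theorem \ref{class functions}). For finite groups this is the degree zero part of a theorem of Alev, Farinati, Lambre, and Solotar \cite{AFLS}.

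Our main result (Theorem \ref{main}) concerns the quantum Hamiltonian reduction $A_\lambda$ by a connected group with maximal compact subgroup $K$. For all $\lambda$ off an explicit set of hyperplanes, and in particular for $\lambda=0$, it says that
$$\dim\HH_0(A_\lambda)=\#\,\pi_0\{g\in K\mid\det(1-g)\neq0\}.$$
When the generic classical reduction is a free quotient, this number is its top Betti number (Corollary \ref{betti}). The formula thus extends \eqref{prediction} to quotients that need not have a resolution.

For any quiver without loops and any dimension vector, we remove the condition on $\lambda$ once the multiplicities of the arrows are large. This proves \eqref{prediction} at every parameter, with no appeal to localization. Moreover, $\gr\HH_0(A_\lambda)$ is the Weyl-invariant part of the corresponding space for the maximal torus (Theorem \ref{quiver}). The classical conjecture is more delicate: for the same varieties, $M(X)\cong\rho_*\Omega_{\tX}$ if and only if no two adjacent vertices both have dimension greater than one (Theorem \ref{poisson}). So \eqref{prediction} can hold at all parameters where the conjecture on $M(X)$ fails. We do not treat small multiplicities. In particular, we prove nothing about Dynkin or affine quivers.

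The functionals that we use are the familiar twisted traces on the Weyl algebra \cite{EtSt}. The idea of integrating them over the group to produce traces on a reduction appears in \cite{GO,GHRWZ}; our task is to show that they account for all traces. The analysis of the boundary in Section \ref{sec:main} is modeled on nonresonant hypergeometric systems \cite{GKZ,Kap}.

\section{Gaussian functionals}
Let $G$ be a complex reductive group, not necessarily connected, with a faithful representation $N=\bigoplus_eN_e$. The summands need not be irreducible. Put
$$n_e:=\dim N_e,\qquad \bN:=\bigoplus_e\Hom(\C^{m_e},N_e),\qquad \me:=\bigoplus_e\End(N_e),\qquad F:=\prod_eGL_{m_e}.$$
We write points of $T^*\bN$ as $(x,y)$, with $y_e\in\Hom(N_e,\C^{m_e})$, so that $xy\in\me$. Let $\cO:=\C[T^*\bN]$, and let $\cD$ be the ring of differential operators on $\bN$, with the Bernstein filtration. We identify $\cD$ with $\cO$ by writing the derivatives $y$ to the right of the coordinates $x$. For $\hbar=1$, the symbol $[\,,]_\hbar$ denotes the commutator in $\cD$. For $\hbar=0$, it denotes the Poisson bracket.

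For $z\in\me$ and $f\in\cO$, define
$$f^z:=\exp\Big(\sum_{e,a,b,k}(z_e)_{ab}\,\frac{\partial^2}{\partial(x_e)_{ak}\,\partial(y_e)_{kb}}\Big)f\qquad\text{and}\qquad\langle f\rangle:=f^z(0,0).$$
The {\bf Gaussian functional} $\langle\cdot\rangle:\cO\to\C[\me]$ is $G$-equivariant and $F$-invariant, and it halves degrees. For $(\eta,\xi)\in T^*\bN$, consider the generating series $E:=\exp(\tr\xi x+\tr y\eta)$. Then
\begin{equation}\label{wick}
\langle fE\rangle=f^z(z\eta,\xi z)\,e^{\tr\xi z\eta}.
\end{equation}

\begin{lemma}\label{onto}
If $m_e\geq n_e$ for all $e$, then $\langle\cdot\rangle$ is surjective, and its kernel is $\operatorname{Lie}(F)\cdot\cO$.
\end{lemma}
\begin{proof}
Every element of $\me$ has the form $\eta\xi$, so the formula $\langle E\rangle=e^{\tr z\eta\xi}$ gives surjectivity. Hence $\cO^F\to\C[\me]$ is onto. By classical invariant theory, $\cO^F$ is a polynomial ring in the entries of $xy$, so this map is bijective in each degree. Finally, $\cO=\cO^F\oplus\operatorname{Lie}(F)\cdot\cO$.
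\end{proof}

Let $J_\hbar\subset\C[\me]$ be the ideal generated by the matrix entries of
\begin{equation}\label{relation}
\hbar^{-1}\Big((z+\hbar)^{\otimes q}\,\Phi(z)\,z^{\otimes p}-z^{\otimes q}\,\Phi(z)\,(z+\hbar)^{\otimes p}\Big),
\end{equation}
where $p,q\geq0$ and $\Phi:\me\to\Hom(N^{\otimes p},N^{\otimes q})$ runs over the $G$-equivariant polynomial maps. The expression is a polynomial in $\hbar$, so it makes sense at $\hbar=0$. For $p=q=1$ it is the commutator $[\Phi(z),z]$.

\begin{proposition}\label{gaussian}
In the stable range, the Gaussian functional induces isomorphisms
$$\cO/[\cO^G,\cO]_\hbar\cong\C[\me]/J_\hbar\qquad(\hbar=0,1).$$
In particular, $\HP_0(T^*\bN\git G)\cong(\C[\me]/J_0)^G$ is a ring that does not depend on the multiplicities.
\end{proposition}
\begin{proof}
The Lie algebra of $F$ acts through brackets with elements of $\cO^G$. By Lemma \ref{onto}, it suffices to prove that $R:=\langle[\cO^G,\cO]_\hbar\rangle$ equals $J_\hbar$. For a polynomial $\phi(z;x,y)$, put
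$$\delta\phi:=\hbar^{-1}\Big(\phi\big(z;z\eta,\xi(z+\hbar)\big)-\phi\big(z;(z+\hbar)\eta,\xi z\big)\Big).$$
Then $J_\hbar$ is generated by the coefficients, with respect to $(\eta,\xi)$, of the polynomials $\delta\phi$, where $\phi$ is $G$-invariant and the multiplicities are arbitrary. We have
$$[f,E]_\hbar=\hbar^{-1}\big(f(x,y+\hbar\xi)-f(x+\hbar\eta,y)\big)E,$$
so \eqref{wick} gives
\begin{equation}\label{bracket}
\langle[f,E]_\hbar\rangle=\delta(f^z)\,e^{\tr\xi z\eta}.
\end{equation}
Thus $R\subset J_\hbar$.

Write $\cO=\cO'\otimes\cO''$, where $\cO'$ involves only the first $n_e$ copies of each $T^*N_e$. Let $J'$ be the ideal generated by the coefficients of $\delta(f^z)$ for $f\in(\cO')^G$. By \eqref{bracket}, it is also generated by the elements $\langle[f,h']_\hbar\rangle$ with $h'\in\cO'$. For $h''\in\cO''$ we have
$$\langle[f,h'h'']_\hbar\rangle=\langle[f,h']_\hbar\rangle\,\langle h''\rangle.$$
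Since $m_e-n_e\geq n_e$, Lemma \ref{onto} says that $\langle h''\rangle$ is arbitrary. Therefore $J'\subset R$.

It remains to prove that $J_\hbar\subset J'$. Neither ideal depends on the multiplicities, which we may now enlarge at will. By the Cauchy formula, the highest weight vectors of $F$ in $\C[x]$ and the lowest weight vectors in $\C[y]$ lie in $\cO'$, for a suitable Borel subgroup. A tensor product of two irreducible representations is generated by the product of a highest and a lowest weight vector. So the $F$-translates of $\cO'$ span $\cO$, and those of $(\cO')^G$ span $\cO^G$. Hence $\delta(f^z)$ has coefficients in $J'$ for every $f\in\cO^G$.

Now let $\phi(z;x,y)$ be any invariant, and adjoin $n_e$ further copies of each $T^*N_e$, with coordinates $(\tilde x,\tilde y)$. By Lemma \ref{onto} and the invertibility of $f\mapsto f^z$ over $\C[\me]$, the equivariant map $f\mapsto f^z|_{\tilde x=\tilde y=0}$ has image $\C[\me]\otimes\cO$. So $\phi$ is the image of an invariant $f$. The coefficients of $\delta\phi$ are among those of $\delta(f^z)$, and thus lie in $J'$.
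\end{proof}

\begin{remark}
For symmetric groups, a stabilization of this kind goes back to Mathieu \cite{Mat}.
\end{remark}

\section{Reducedness}
Let $G^\circ:=\{g\in G\mid\det_N(1-g)\neq0\}$. We embed $G^\circ$ in $\me$ by the Cayley transform
$$z=g(1-g)^{-1},\qquad 1+z=(1-g)^{-1}.$$
Let $Y\subset\me$ be the closure of $G^\circ$, with its reduced structure. Its coordinate ring $\cB$ is the subring of $\C[G^\circ]$ generated by the entries of $(1-g)^{-1}$. We filter $\cB$ by degree in $z$.

\begin{theorem}\label{class functions}
The ideal $J_1$ is the ideal of $Y$. In the stable range, we therefore have
$$\cD/[\cD^G,\cD]\cong\cB\qquad\text{and}\qquad\HH_0(\cD^G)\cong\cB^G.$$
\end{theorem}

The proof rests on a standard form of Tannaka duality for monoids.

\begin{lemma}\label{tannaka}
Let $M$ be a representation of a reductive group $H$, and let $\bar H\subset\End(M)$ be the reduced closure of the image of $H$. Let $S$ be a commutative $\C$-algebra and let $u\in\End(M)\otimes S$. If $\Phi u^{\otimes p}=u^{\otimes q}\Phi$ for all $p,q\geq0$ and all $\Phi\in\Hom_H(M^{\otimes p},M^{\otimes q})$, then $u\in\bar H(S)$.
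\end{lemma}
\begin{proof}
Put $M_k:=\bigoplus_{p\leq k}M^{\otimes p}$, and let $U\subset\End(M_k)$ be the span of $H$. By the double commutant theorem, $\bigoplus_p u^{\otimes p}$ lies in $U\otimes S$. A polynomial on $\End(M)$ of degree at most $k$ that vanishes on $H$ comes from a linear functional on $\End(M_k)$ that kills $U$. It therefore vanishes at $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class functions}]
If $z$ is the Cayley transform of $g$, then $g$ fixes $z$, so $\Phi(z)g^{\otimes p}=g^{\otimes q}\Phi(z)$. This says that \eqref{relation} vanishes at $z$. Thus $Y$ is a closed subscheme of $Y_1:=\Spec\C[\me]/J_1$. Both are $G$-stable, so it suffices to show that they agree near any $z_0\in Y_1$ with closed orbit.

Let $H$ be the stabilizer of $z_0$, and let $\Sigma\subset\me$ be an \'etale slice at $z_0$ \cite{Luna}, so that
$$G\times_H\Sigma\cong\me\times_{\me\git G}\Sigma\git H.$$
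It follows that every $H$-equivariant map from $\Sigma$ to a representation of $G$ is a $\C[\Sigma]^H$-linear combination of restrictions of $G$-equivariant maps on $\me$. Let $S$ be the local ring of the scheme $Y_1\cap\Sigma$ at $z_0$, and let $z\in\me\otimes S$ be the tautological point. Applying the previous observation to constant maps, we obtain
\begin{equation}\label{local}
(1+z)^{\otimes q}\,\Phi\,z^{\otimes p}=z^{\otimes q}\,\Phi\,(1+z)^{\otimes p}\qquad\text{for all }\Phi\in\Hom_H(N^{\otimes p},N^{\otimes q}).
\end{equation}
Since $G\times\Sigma\to\me$ is smooth, we need only show that $z\in Y(S)$.

Write $N=N'\oplus N''$, where $N''$ is the generalized eigenspace of $z_0$ with eigenvalue $-1$ and $N'$ is the sum of the others. The projections commute with $H$, hence with $z$, by \eqref{local}. As $S$ is local, $1+z$ is invertible on $N'$ and $z$ is invertible on $N''$. On $M:=N'\oplus(N'')^*$, put
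$$u=(u',u''):=\Big(z(1+z)^{-1},\ \big((1+z)z^{-1}\big)^{t}\Big).$$
An intertwiner between tensor powers of $M$ is a sum of blocks. Moving each factor $(N'')^*$ to the other side turns a block into an intertwiner between tensor products of $N'$ and $N''$. Apply \eqref{local} to it, and multiply by $(1+z)^{-1}$ on each factor $N'$ and by $z^{-1}$ on each factor $N''$. The result is the hypothesis of Lemma \ref{tannaka}, so $u\in\bar H(S)$.

The rational map
$$\psi(u',u''):=\big(u'(1-u')^{-1},\ ((u'')^t-1)^{-1}\big)$$
is defined at $u$, and $\psi(u)=z$. On $H$ it is the Cayley transform. Since $\bar H$ is reduced and contains $H$ as a dense subset, $\psi$ takes its domain in $\bar H$ to $Y$. Hence $z\in Y(S)$. The last two statements follow from Proposition \ref{gaussian} and the exactness of taking invariants.
\end{proof}

\begin{remark}
Some bound on the multiplicities is needed. If $G=SO_3$ and $N=\C^3$, then $G^\circ$ is empty and $\cB=0$. For $m=1$, however, $\cD^{SO_3}=\cD^{O_3}$ consists of even elements, and the supertrace of the Weyl algebra is a nonzero trace on it.
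\end{remark}

\section{The main theorem}\label{sec:main}
From now on $G$ is connected. Choose a maximal compact subgroup $K$ and a maximal torus $T_c\subset K$, with complexification $T$ and Weyl group $W$. Put $K^\circ:=K\cap G^\circ$, and define $T^\circ$ and $T_c^\circ$ likewise. We call the components of $T_c^\circ$ {\bf chambers}. Since $K$ is connected, the components of $K^\circ$ correspond to the $W$-orbits of chambers.

For $\sigma\in\mg$, let $\hat\mu(\sigma)\in\cD$ be the vector field of $\sigma$ plus $\frac12\tr_{\bN}\sigma$. Its symbol is the moment map $\mu$. For a character $\lambda$ of $\mg$, put
$$A_\lambda:=\Big(\cD\Big/\sum_{\sigma\in\mg}\cD\,\big(\hat\mu(\sigma)-\lambda(\sigma)\big)\Big)^G,\qquad X_\lambda:=\mu^{-1}(\lambda)\git G,\qquad X:=X_0.$$
In the stable range $\mu$ is flat, so $A_\lambda$ quantizes $X$. Indeed, the locus where each $x_e$ has rank $n_e-k_e$ has codimension $\sum k_e(m_e-n_e+k_e)$ in $\bN$, while stabilizers there have dimension at most $\sum k_en_e$.

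For a cocharacter $\gamma$ of $T$, put
$$\Delta(\gamma):=\tfrac12\sum_\chi|\chi(\gamma)|-\sum_{\alpha>0}|\alpha(\gamma)|,$$
where $\chi$ runs over the weights of $\bN$ with multiplicity and $\alpha$ over the positive roots. We call $\lambda$ {\bf nonresonant} if $\lambda(\gamma)-\Delta(\gamma)\notin\bZ_{\geq0}$ for all $\gamma\neq0$. Since $\mg\subset\me$, the sum over roots is at most $\sum_e(n_e-1)\sum_{\chi\in N_e}|\chi(\gamma)|$. So in the stable range $\Delta(\gamma)>0$, and every purely imaginary $\lambda$, including $0$, is nonresonant. In particular, nonresonant parameters are Zariski dense.

\begin{theorem}\label{main}
In the stable range, if $\lambda$ is nonresonant, then
$$\dim\HH_0(A_\lambda)=\#\,\pi_0(K^\circ).$$
\end{theorem}

Characters of simple modules are linearly independent traces, so we get the following.

\begin{corollary}
Under the same hypotheses, $A_\lambda$ has at most $\#\,\pi_0(K^\circ)$ finite-dimensional simple modules. It has a nonzero trace if and only if $0$ is not a weight of $N$.
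\end{corollary}

\begin{corollary}\label{betti}
In the stable range, suppose that $G$ acts freely on $\mu^{-1}(\zeta)$ for generic $\zeta$. Then $\dim H^{\dim X}(X_\zeta;\C)=\#\,\pi_0(K^\circ)$ for generic $\zeta$.
\end{corollary}
\begin{proof}
Let $\mathbf A$ be the Rees algebra of the family $(A_\lambda)$, which is flat over $\C[\lambda,\hbar]$. The graded module $\mathbf A/\hbar^{-1}[\mathbf A,\mathbf A]$ has fiber $\HP_0(X)$ at the origin. This fiber is finite-dimensional, as $X$ has finitely many leaves \cite[\S2.3]{Los}, \cite[3.1]{ESL}. So the module is finitely generated, and its generic rank is $\#\,\pi_0(K^\circ)$ by Theorem \ref{main}.

We may also compute this rank by setting $\lambda=\zeta$ and completing at $\hbar=0$. Then $\mathbf A$ becomes a formal quantization of the smooth affine symplectic variety $X_\zeta$. After inverting $\hbar$, its $\HH_0$ has the dimension of $H^{\dim X}(X_\zeta;\C)$ by \cite[A2.1]{NT}; see \cite{EO} for the algebraic setting.
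\end{proof}

\begin{example}
Let $G=SL_k$ and $N=\C^k$. An element of $K^\circ$ has eigenvalues $e^{2\pi i\theta_a}$ with $0<\theta_a<1$. Its component is determined by the integer $\sum\theta_a$. Hence $\dim\HH_0(A_0)=k-1$ when $m\geq2k$.
\end{example}

We prove Theorem \ref{main} in three steps. Consider the multivalued function
$$\Theta(g):=g^{-\lambda}\,\det\nolimits_{\bN}(g)^{1/2}\,\det\nolimits_{\bN}(1-g)^{-1}$$
on $G^\circ$, where $g^{-\lambda}$ has logarithmic differential $-\lambda$.

\begin{lemma}\label{coinvariants}
The space $\cB\Theta$ is preserved by the left and right invariant vector fields on $G$, which raise the filtration by at most one. In the stable range, $\HH_0(A_\lambda)\cong H_0(\mg\oplus\mg,\cB\Theta)$.
\end{lemma}
\begin{proof}
Let $g\in\prod_eGL(N_e)$ have small eigenvalues, and let $g^*$ be pullback on $\C[\bN]$. For $h\in\cD$, we have
$$\operatorname{Tr}_{\C[\bN]}(h\circ g^*)=\langle h\rangle\big/\det\nolimits_{\bN}(1-g),\qquad z=g(1-g)^{-1}.$$
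By equivariance it is enough to check this for diagonal $g$. There it is the identity $\sum_k\binom kj g^k=g^j/(1-g)^{j+1}$.

Replace $g$ by $ge^{t\sigma}$ and differentiate. This gives an identity of rational functions, whose restriction to $G^\circ$ reads
$$\big\langle h\,(\hat\mu(\sigma)-\lambda(\sigma))\big\rangle\,\Theta=\partial_\sigma\big(\langle h\rangle\,\Theta\big),$$
where $\partial_\sigma$ is the left invariant vector field. So $\partial_\sigma$ preserves $\cB\Theta$ and raises the filtration by at most one. The same holds for right invariant fields, since conjugation preserves the filtration. Theorem \ref{class functions} now gives $\HH_0(A_\lambda)\cong(\cB\Theta/\sum_\sigma\partial_\sigma\cB\Theta)^G$. For the conjugation action, invariants and coinvariants agree.
\end{proof}

Let $j:G^\circ\to Y$ be the inclusion, and let $\cL$ be the rank one local system spanned by $\Theta^{-1}$. It is pulled back from $G/[G,G]$. Let $Z$ be the closure of $T^\circ$ in $Y$. Put $d:=\dim G$ and $r:=\dim T$.

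\begin{lemma}\label{topology}
The cohomology $H^*(Z,j_!\cL)$ is concentrated in degree $r$, where it is the permutation representation of $W$ on the chambers, tensored with $\sgn$. Moreover,
$$H^*(Y,j_!\cL)\cong\big(H^*(K/T_c;\C)\otimes H^*(Z,j_!\cL)\big)^W.$$
\end{lemma}
\begin{proof}
We may assume that $G^\circ$ is nonempty. Let $\tilde T$ be the complete toric variety whose fan is cut out by the weights of $N$. Each weight extends to a map $\chi:\tilde T\to\mathbf P^1$. Let $D$ be the union of the fibers $\chi^{-1}(1)$. The map $\tilde T\smallsetminus D\to Z$ is finite and is an isomorphism over $T^\circ$, so we may compute on $\tilde T\smallsetminus D$.

Near a point of a torus orbit $O$, the variety $\tilde T$ is a product $U\times O$. The toric boundary is pulled back from $U$, the divisor $D$ is pulled back from $O$, and $\cL$ is an external product. Hence extension by zero across the boundary commutes with direct image across $D$. Writing $k:T^\circ\to T$, we obtain $H^*(Z,j_!\cL)\cong H^*_c(T,Rk_*\cL)$.

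Now view $p:T\to T_c$ as a real vector bundle with zero section $i$. The set $T^\circ$ is stable under dilation of the fibers, so $Rp_!Rk_*\cL\cong i^!Rk_*\cL$ \cite[3.7.5]{KS}. By base change,
$$H^*(Z,j_!\cL)\cong H^{*-r}(T_c^\circ,\cL)\otimes\sgn,$$
where $\sgn$ comes from the orientation of the fibers. Each chamber is the homeomorphic image of a bounded open convex polytope. Its stabilizer in $W$ fixes the barycenter and acts trivially on the stalk of $\cL$ there. This proves the first statement.

The open set $G^\circ\subset Y$ is defined by $\det z\,\det(1+z)\neq0$, so $j_!\cL$ is pulled back from $Y\git G$. Fix a $K$-invariant Hermitian form on each $N_e$. The variety $Y$ deformation retracts, over $Y\git G$, onto its Kempf--Ness set $Y_c$, which meets each fiber in a single $K$-orbit \cite{Nee}. The points of $Z$ are normal matrices, so $Z\subset Y_c$. The map $Z\to Y\git G$ is dominant, and it is finite because eigenvalues are integral over invariants. Hence it is onto, and $Y_c=K\cdot Z$.

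The proper map $(K/T_c\times Z)/W\to Y_c$ has fiber $K_t/N_{K_t}(T_c)$ over $t\in T^\circ$, where $K_t$ is the centralizer. This fiber has the rational cohomology of a point. The second statement follows from proper base change and the K\"unneth formula.
\end{proof}

\begin{lemma}\label{boundary}
If $\lambda$ is nonresonant, then $H_0(\mg\oplus\mg,\cB\Theta)\cong H^d(Y,j_!\cL)\otimes\wedge^d\mg$, naturally.
\end{lemma}
\begin{proof}
Sending $g$ to its graph embeds $G$ in $P:=\prod_e\operatorname{Gr}(n_e,N_e\oplus N_e)$. Let $\bar G$ be the closure. The map $z\mapsto\{((1+z)w,zw)\mid w\in N\}$ identifies $\me$ with an affine chart of $P$, and $Y=\bar G\cap\me$. The function $\det_{N_e}(1-g)$ is a ratio of two Pl\"ucker coordinates. The numerator vanishes nowhere on $\me$, and the denominator is semi-invariant under $G\times G$. Hence, up to twisting the action by a character, $\cB\Theta=\Gamma(Y,\mathcal F)$ for a $G\times G$-equivariant line bundle $\mathcal F$ on $\bar G$.

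Recall the Cartan decomposition $G(\!(t)\!)=\bigcup_\gamma G[\![t]\!]\,\gamma(t)\,G[\![t]\!]$. It shows that each $G\times G$-orbit in $\bar G$ contains a point
$$p_\gamma:=\lim_{t\to0}\gamma(t)=(N_+\times0)\oplus\operatorname{diag}(N_0)\oplus(0\times N_-),$$
where $N_+$, $N_0$, and $N_-$ are the parts of $N$ on which $\gamma$ has positive, zero, and negative weights. So there are finitely many orbits.

The Chevalley--Eilenberg complex $\mathcal C:=C^\bullet(\mg\oplus\mg,\mathcal F)$ is the de Rham complex of the complex of right D-modules $C^\bullet(\mg\oplus\mg,\mathcal F\otimes_{\cO_P}\cD_P)$. By the Cartan homotopy formula, the cohomology modules of the latter are equivariant up to a character. They are coherent and supported on finitely many orbits, so they are regular holonomic \cite[II.5]{Hot}. Therefore $H^*(\mg\oplus\mg,\cB\Theta)$ is the hypercohomology of $\mathcal C^{\mathrm{an}}$ on $Y$.

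We claim that $\mathcal C^{\mathrm{an}}$ is exact at each point $p\in Y\smallsetminus G^\circ$. Write $p=\lim\gamma(t)g_0$, where $g_0\in G$ and $\gamma$ is a nonzero cocharacter of $G$. Let $L$ be the derivative $t\partial_t$ of left multiplication by $\gamma(t)$. We bound the eigenvalues of $L$ on the three factors of $\mathcal C$.
\begin{itemize}
\item By the formula for $p_\gamma$, the weights of $(1,\gamma)$ are nonpositive on the subspace $p\subset N\oplus N$ and nonnegative on the quotient. So $P$ has linear coordinates at $p$ on which $L$ has eigenvalues in $\bZ_{\geq0}$.
\item Since $p\in\me$, the function $\det_{\bN}(1-\gamma(t)g_0)$ has order exactly $\sum_{\chi(\gamma)<0}\chi(\gamma)$ at $t=0$. So $L$ acts on the fiber of $\cO_Y\Theta$ at $p$ by $\frac12\sum|\chi(\gamma)|-\lambda(\gamma)$.
\item On $\wedge^\bullet(\mg\oplus\mg)^*$, the eigenvalues are integers that are at least $-\sum_{\alpha>0}|\alpha(\gamma)|$.
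\end{itemize}
Thus the stalk of $\mathcal C^{\mathrm{an}}$ consists of convergent series in eigenvectors, with eigenvalues in $\Delta(\gamma)-\lambda(\gamma)+\bZ_{\geq0}$. By nonresonance these are bounded away from zero, so $L$ is invertible on the stalk. It is also null-homotopic, which proves the claim.

On $G^\circ$ the action of $\mg\oplus\mg$ is transitive with isotropy $\mg$. So the cohomology sheaves of $\mathcal C^{\mathrm{an}}$ are $j_!\cL\otimes H^q(\mg)$ for $0\leq q\leq d$. By Lemma \ref{topology}, $H^*(Y,j_!\cL)$ vanishes above degree $d$. Hence $H^{2d}(\mg\oplus\mg,\cB\Theta)\cong H^d(Y,j_!\cL)\otimes H^d(\mg)$. Poincar\'e duality for $\mg\oplus\mg$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The top cohomology of $K/T_c$ is the sign representation, in degree $d-r$. By Lemma \ref{topology}, the dimension of $H^d(Y,j_!\cL)$ is the number of $W$-orbits of chambers. Now apply Lemmas \ref{coinvariants} and \ref{boundary}.
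\end{proof}

Applying Lemmas \ref{topology} and \ref{boundary} to $T$ in place of $G$, with $\lambda=0$, we also obtain an isomorphism of $W$-modules
\begin{equation}\label{chambers}
H_0(\mt,\C[Z]\Theta)\cong\C[\text{chambers}].
\end{equation}

\section{The case of quiver varieties}
Let $Q$ be an oriented connected simple graph with at least two vertices, and let $v$ be a dimension vector with all $v_i>0$. Take
$$G=\Big(\prod_iGL(V_i)\Big)\Big/\C^\times,\qquad N_e=\Hom(V_i,V_j)\quad\text{for } e:i\to j,$$
where $V_i=\C^{v_i}$. Then $X$ is the affine quiver variety for the quiver with $m_e$ copies of each arrow $e$. Framed quiver varieties are included, by treating the framing as a vertex of dimension one.

We say that a statement holds {\bf for large multiplicities} if, given $Q$, $v$, and $c\geq1$, there is an $m_0$ such that it holds whenever $m_0\leq m\leq m_e\leq cm$ for some $m$ and all $e$. For large multiplicities and indivisible $v$, the variety $X$ is normal and has a conical symplectic resolution $\tX$ \cite{CB,BS}. In that case $G$ acts freely on $\mu^{-1}(\zeta)$ for generic $\zeta$, and $H^*(\tX;\C)\cong H^*(X_\zeta;\C)$ \cite{CBV}.

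Let $\Gamma$ be the graph with $v_i$ {\bf nodes} over each vertex $i$, two nodes being adjacent when their vertices are. Write $a\sim b$ if $a$ and $b$ are distinct nodes over the same vertex. Put $n:=\sum v_i$. The group $W=\prod S_{v_i}$ acts on $\Gamma$, and $\mt=\C^n/\C$ has coordinates $\sigma_a-\sigma_b$. The {\bf Orlik--Terao algebra} $\OT$ is the graded ring generated by the functions
$$u_{ab}:=(\sigma_a-\sigma_b)^{-1}$$
for adjacent nodes $a$ and $b$, each of degree one. Let $\bOT$ be its quotient by the linear forms $\sum_bu_{ab}$. This is $\HP_0$ of the hypertoric quiver variety of $\Gamma$ \cite{Pr}. We use the following results of \cite{PSp}.
\begin{itemize}
\item The ring $\OT$ is Cohen--Macaulay of dimension $n-1$. Its relations are generated by one polynomial $\sum_{\epsilon\in C}\pm\prod_{\epsilon'\in C\smallsetminus\epsilon}u_{\epsilon'}$ for each cycle $C$ of $\Gamma$.
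\item At any point of $\Spec\OT$, the nonzero coordinates have the form $(\sigma_a-\sigma_b)^{-1}$ for a single $\sigma\in\mt$.
\item The Hilbert series of $\bOT$ is $q^{n-1}T_\Gamma(q^{-1},0)$, where $T_\Gamma$ is the Tutte polynomial.
\end{itemize}

\begin{theorem}\label{quiver}
For large multiplicities and {\em every} $\lambda$, there is an isomorphism of graded vector spaces $\gr\HH_0(A_\lambda)\cong\bOT^{\,W}$, which halves degrees. If $v$ is indivisible, then
$$\dim\HH_0(A_\lambda)=\dim H^{\dim X}(\tX;\C),$$
and $A_\lambda$ has at most this many finite-dimensional simple modules.
\end{theorem}

\begin{example}
For a Kronecker quiver with $v=(2,3)$, we have $\Gamma=K_{2,3}$, and $\bOT$ has Hilbert series $1+2q+3q^2+q^3$. Its invariant part has Hilbert series $1+q^2$. The two components of $K^\circ$ correspond to the two necklaces with two black and three white beads.
\end{example}

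\subsection{Dunkl operators}
Write $m_{ab}:=m_e$ if the edge $ab$ lies over $e$. For $\kappa\in\{0,1\}$, consider the twisted Dunkl operators \cite{Dun}
$$D_a^\kappa:=\frac{\partial}{\partial\sigma_a}-\sum_bm_{ab}u_{ab}+\kappa\sum_{b\sim a}\frac{1-s_{ab}}{\sigma_a-\sigma_b},$$
where $s_{ab}$ is the transposition. For $a\sim b$, a common neighbor $w$, and $p\geq q$, we have
\begin{equation}\label{divided}
\frac{1-s_{ab}}{\sigma_a-\sigma_b}\,u_{aw}^pu_{bw}^q=-\sum_{q<i\leq p}u_{aw}^i\,u_{bw}^{p+q+1-i}.
\end{equation}
With the twisted Leibniz rule, this shows that $D_a^\kappa$ preserves $\OT$ and has degree one. Let $I^\kappa:=\sum_aD_a^\kappa\OT$.

\begin{lemma}\label{bound}
If all $m_e\geq n^2$, then $\OT/I^\kappa$ vanishes in degrees at least $n^3$.
\end{lemma}
\begin{proof}
Define the {\bf size} of a monomial $f=\prod_\epsilon u_\epsilon^{d_\epsilon}$ to be $\sum d_\epsilon^2$. We show by induction on size that all monomials of a fixed degree at least $n^3$ lie in $I^\kappa$. Write $\equiv$ for congruence modulo the span of the monomials of that degree and smaller size.

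Some edge has exponent at least $n$ in $f$. For $1\leq l\leq n$, let $C_l$ be the set of nodes connected to this edge through edges of exponent at least $l$. These $n$ sets are nested and have between $2$ and $n$ elements, so $C_l=C_{l+1}=:C$ for some $l$. Then $C$ has a spanning tree with exponents at least $l+1$, and each edge leaving $C$ has exponent at most $l-1$. Moving one unit of exponent from a tree edge to an edge leaving $C$ strictly lowers the size.

Let $\bar\sigma$ be the mean of $\sigma_a$ over $C$, and put $f_a:=(\sigma_a-\bar\sigma)f$ for $a\in C$. This is a linear combination of the monomials $f/u_\epsilon$ for tree edges $\epsilon$. Let $d_C$ and $m_C$ be the sums of $d_{ab}$ and $m_{ab}$ over the edges inside $C$. We claim that
\begin{equation}\label{euler}
\sum_{a\in C}D_a^\kappa f_a\equiv(|C|-1-d_C-m_C)\,f+\kappa\sum_{\{a,b\}\subset C,\ a\sim b}(f+s_{ab}f).
\end{equation}
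The displayed terms come from differentiating $\sigma_a-\bar\sigma$, from the edges inside $C$, and from the pairs $a\sim b$ inside $C$. An edge $ab$ leaving $C$ contributes a multiple of $u_{ab}f_a$, which has smaller size.

It remains to treat $a\sim b$ with $a\in C$ and $b\notin C$. Apply the Leibniz rule and \eqref{divided} to $f/u_\epsilon$. In each resulting monomial, some pairs of exponents are swapped, and the exponents $p\geq q$ of one pair of edges $aw,bw$ are replaced by two exponents whose squares sum to at most $p^2+(q+1)^2$. One of these two edges leaves $C$, so $q\leq l-1$. The size therefore changes by at most $-(2l+1)+(2l-1)<0$. This proves \eqref{euler}.

Each $s_{ab}f$ is, up to sign, a monomial of the same size as $f$. Since $m_C\geq n^2>n-1+2\binom n2$, the relations \eqref{euler} for all monomials of this degree and size form a strictly diagonally dominant linear system. Solving it completes the induction.
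\end{proof}

\begin{proposition}\label{dunkl}
For large multiplicities, the graded $W$-module $\OT/I^\kappa$ is isomorphic to a quotient of $\bOT$.
\end{proposition}
\begin{proof}
For positive real numbers $(\nu_e)$, put $\ell_a:=\sum_b\nu_{ab}u_{ab}$. At a nonzero point of $\Spec\OT$, choose $\sigma$ as above. Then $\sum_a\sigma_a\ell_a$ is the sum of $\nu_{ab}$ over the nonzero coordinates, which is positive. So the $\ell_a$ span a system of parameters, isomorphic to $\mt$ as a $W$-module. As $\OT$ is Cohen--Macaulay, the Koszul complex shows that $\OT/(\ell_a)$ has the same graded character as $\bOT$.

Take $\nu_e=m_e/m\in[1,c]$. In each fixed degree, $D_a^\kappa/m=-\ell_a+O(1/m)$. By semicontinuity of rank on each isotypic component and compactness of $[1,c]$, the claim holds in that degree for large $m$. By Lemma \ref{bound}, only finitely many degrees matter.
\end{proof}

\subsection{Restriction to the torus}
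The diagonal matrices in $\me$ have one coordinate $z_{ab}$ for each oriented edge of $\Gamma$. Let $\mathcal P$ be the polynomial ring in these coordinates.

Let $\Gamma'$ be a graph over $Q$, and let $p$ be a polynomial in its edge variables. Put $S_{\Gamma'}(p):=\sum_\iota\iota_*p\in\mathcal P^W$, where $\iota$ runs over all maps $\Gamma'\to\Gamma$ over $Q$. This is the restriction of a $G$-invariant of the same degree on $\me$. To see this for a monomial, take one copy of $z_e\in\End(V_i^*)\otimes\End(V_j)$ for each of its factors. At each node, multiply the tensor factors that belong to it, transposing where necessary, and take the trace.

Summing over $W$ means summing over the injective maps $\Gamma\to\Gamma$. By M\"obius inversion, we get the following.
\begin{quote}
$(*)$ For $p\in\mathcal P$, the sum $\sum_{w\in W}wp$ is a linear combination of the elements $S_{\Gamma'}(p')$. Here $\Gamma'$ is obtained from $\Gamma$ by identifying nodes over the same vertex, and $p'$ is the image of $p$.
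\end{quote}
Hence $\C[\me]^G\to\mathcal P^W$ is onto, and restriction is a filtered isomorphism $\cB^G\cong\C[Z]^W$. Omitting the trace at one node shows in the same way that every $W$-equivariant tuple $(c_a)$ in $\mathcal P$ extends to a $G$-equivariant map $c:\me\to\bigoplus_i\mathfrak{gl}(V_i)$ of the same degree.

On $T^\circ$ we have $z_{ab}=(e^{\sigma_a-\sigma_b}-1)^{-1}$, whose expansion at $\sigma=0$ begins with $u_{ab}$. Taking leading terms gives a surjection $\gr\C[Z]\to\OT$. The product of the characters $(z_\epsilon/(1+z_\epsilon))^{\pm1}$ around a cycle is $1$. After clearing denominators, the top degree part of this relation is the cycle relation of $\OT$. So the surjection is an isomorphism, and
\begin{equation}\label{grB}
\gr\HH_0(\cD^G)\cong\gr\cB^G\cong\OT^W.
\end{equation}

\begin{proof}[Proof of Theorem \ref{quiver}]
By Lemma \ref{coinvariants}, $\HH_0(A_\lambda)$ is the quotient of $\cB^G$ by the functions $\Theta^{-1}\operatorname{div}(\Theta c)$. Here $c\in(\cB\otimes\mg)^G$ is regarded as a vector field on $G^\circ$, and the divergence is taken for the invariant volume form. By the Weyl integration formula, the restriction of this function to $T^\circ$ is
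$$(\Pi\Theta)^{-1}\sum_a\frac{\partial}{\partial\sigma_a}(\Pi\Theta\,c_a),\qquad\Pi:=\prod_{a\sim b}(1-e^{\sigma_a-\sigma_b}),$$
the product being over ordered pairs. Suppose that $c$ has degree $k$ and symbol $(\bar c_a)$. Since $s_{ab}\bar c_a=\bar c_b$, the symbol of this relation in degree $k+1$ is
\begin{equation}\label{symbol}
\sum_a\Big(\frac{\partial\bar c_a}{\partial\sigma_a}-\sum_bm_{ab}u_{ab}\bar c_a+\sum_{b\sim a}\frac{2\bar c_a}{\sigma_a-\sigma_b}\Big)=\sum_aD_a^1\bar c_a.
\end{equation}
Every equivariant tuple $(\bar c_a)$ occurs, so these symbols span $(I^1)^W$. Thus $\gr\HH_0(A_\lambda)$ is a quotient of $(\OT/I^1)^W$, and hence of $\bOT^{\,W}$ by Proposition \ref{dunkl}.

The symbols do not involve $\lambda$. Treating $\lambda$ as an indeterminate, we see that the spaces $\HH_0(A_\lambda)$ are the fibers of a finitely generated $\C[\lambda]$-module. By Theorem \ref{main} and semicontinuity, for all $\lambda$ we have
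$$\#\,\pi_0(K^\circ)\leq\dim\HH_0(A_\lambda)\leq\dim\bOT^{\,W}.$$

The same computation for $T$ shows that $\gr H_0(\mt,\C[Z]\Theta)$ is a quotient of $\OT/I^0$. By \eqref{chambers} and Proposition \ref{dunkl}, the $W$-module $\C[\text{chambers}]$ is a quotient of $\bOT$. There are $T_\Gamma(1,0)=\dim\bOT$ chambers \cite{Moci}, so the two modules are isomorphic (compare \cite{CDHP}). Therefore $\dim\bOT^{\,W}=\#\,\pi_0(K^\circ)$, and both inequalities are equalities. The last assertion follows from Corollary \ref{betti}.
\end{proof}

\section{Poisson traces on quiver varieties}
We keep the notation of the previous section, and call a vertex {\bf thick} if $v_i\geq2$. If no vertex is thick, then $X$ is hypertoric.

\begin{theorem}\label{poisson}
Let $v$ be indivisible. For large multiplicities, $M(X)\cong\rho_*\Omega_{\tX}$ if and only if no two thick vertices are adjacent.
\end{theorem}

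We first treat the cone point.

\begin{proposition}\label{cone}
If no two thick vertices are adjacent, then, for large multiplicities, the surjection $\HP_0(X)\to\gr\HH_0(A_\lambda)$ is an isomorphism for every $\lambda$.
\end{proposition}
\begin{proof}
We claim that the surjection
$$\HP_0(T^*\bN\git G)\cong(\C[\me]/J_0)^G\longrightarrow\gr\HH_0(\cD^G)\cong\OT^W$$
given by Proposition \ref{gaussian} and \eqref{grB} is injective.

If the arrow $e$ meets a thick vertex $i$, its other end has dimension one, so we may view $z_e$ as an element of $\End(V_i)$. If $e'$ also meets $i$, then $z_{e'}$ defines an equivariant map $\me\to\End(N_e)$. By \eqref{relation} with $p=q=1$, the entries of $[z_e,z_{e'}]$ lie in $J_0$. Vaccarino \cite{Vac} proved that restriction to diagonal matrices identifies the $GL_k$-invariant functions on the scheme of commuting tuples with the $S_k$-invariant polynomials. Hence $(\C[\me]/J_0)^G$ is the quotient of $\mathcal P^W$ by the restriction of $J_0^G$.

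We must show that this restriction contains the kernel of $\mathcal P^W\to\OT^W$. The image of an Orlik--Terao relation of $\Gamma$ is an Orlik--Terao relation of any quotient $\Gamma'$. By $(*)$, the kernel is therefore spanned by elements $S_{\Gamma'}(p\,r_C)$, where $p$ is a monomial and $r_C$ is the relation of a cycle $C$ in $\Gamma'$.

The trace around the image of $C$ in $Q$ is an invariant tensor $\Phi$, with one leg for each edge of $C$. At $\hbar=0$, the expression \eqref{relation} is the signed sum of the tensors obtained by applying $z$ to all but one leg of $\Phi$. At each node of $C$, contract the two free indices through the product of the matrices that $p$ places there. At each other node, take the trace of that product. The result lies in $J_0^G$ and restricts to $\pm S_{\Gamma'}(p\,r_C)$. This proves the claim.

Now $\HP_0(X)$ is the quotient of $\OT^W$ by the image of the invariant part of the moment map ideal. That image contains the symbols \eqref{symbol}. So $\HP_0(X)$ is a quotient of $(\OT/I^1)^W$, and we conclude by Proposition \ref{dunkl} and Theorem \ref{quiver}.
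\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
We recall the local structure of $X$ from \cite{CB,BS}. A point of $X$ is a semisimple representation $\bigoplus U_l^{\oplus k_l}$ of the preprojective algebra. Put $\beta_l:=\dim U_l$ and
$$(\beta,\beta'):=2\sum_i\beta_i\beta_i'-\sum_{e:i\to j}m_e(\beta_i\beta_j'+\beta_j\beta_i').$$
Form a quiver with a vertex of dimension $k_l$ for each $l$, with $1-\frac12(\beta_l,\beta_l)$ loops at $l$, and with $-(\beta_l,\beta_{l'})$ arrows between $l$ and $l'$. The slice $X_S$ to the leaf $S$ through our point is the quiver variety of this quiver, with the loops required to be traceless. Its dimension vector is again indivisible.

The support of a simple representation is connected. So, for nonisomorphic simples, the first sum in $(\beta_l,\beta_{l'})$ can be nonzero only if the second is. The nonzero multiplicities of the new quiver therefore lie between $m/2$ and a constant multiple of $m$. Only finitely many underlying graphs and dimension vectors occur.

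Suppose that no two thick vertices are adjacent. If $k_l\geq2$, then $U_l$ is supported on thick vertices, so it is the one-dimensional simple at one of them. Thus the thick vertices of the new quiver have no loops and are pairwise nonadjacent. Traceless loops at the other vertices are zero. By Proposition \ref{cone} and Theorem \ref{quiver}, $\dim\HP_0(X_S)=\dim H^{\dim X_S}(\tX_S;\C)$ for every leaf $S$. By \cite[4.1]{PS}, this implies that $M(X)\cong\rho_*\Omega_{\tX}$.

Now suppose that $i$ and $j$ are adjacent and thick. Let $U$ be a simple representation that has dimension one at $i$ and $j$ and zero elsewhere. Consider the sum of $U^{\oplus2}$ with one-dimensional simples. The representation defining its slice contains $\mathfrak{sl}_2$, so it has a zero weight and the set $K^\circ$ is empty. By Corollary \ref{betti}, $H^{\dim X_S}(\tX_S;\C)=0$. Hence no composition factor of $\rho_*\Omega_{\tX}$ has support $\bar S$. On the other hand, $X_S$ has no functions of degree one, so evaluation at its cone point is a nonzero Poisson trace. Thus $M(X)$ does have a composition factor with support $\bar S$ \cite[\S4.3]{ESL}.
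\end{proof}

\end{document}
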